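\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\RT}{\mathcal{RT}}
\newcommand{\PT}{\mathcal{PT}}

\begin{document}
\noindent{\LARGE\bf Hilbert series over categories of trees, without automata}\\

{\small
\begin{quote}
We give a short, self-contained proof of Ramos's theorem that finitely generated
modules over the opposite category of planar rooted trees with contractions have
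algebraic Hilbert series. The proof is an induction on sets of Dyck paths. It also
shows that all of these series lie in the single field $\Q(t,\sqrt{1-4t})$.
\end{quote}}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{The setup}

A module over a category is a functor from that category to vector spaces. Sam and
Snowden \cite{SS} showed that, for many combinatorial categories, finite generation
of a module strongly constrains the generating function of its dimensions. This
generating function is called the \emph{Hilbert series} of the module.

We are concerned with the category $\cT$ of trees and contractions, and with its
rooted and planar rooted versions $\RT$ and $\PT$. Their contravariant modules were
studied by Barter \cite{Barter} and by Proudfoot and Ramos \cite{PR-trees}. Ramos
\cite{Ramos} then proved that the associated Hilbert series are algebraic, by
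constructing push-down automata. Our purpose is to prove this directly.

\subsection{The main theorem}

Let
\[
C(t)=\frac{1-\sqrt{1-4t}}{2t}
\qquad\text{and}\qquad
\F=\Q\bigl(t,\sqrt{1-4t}\bigr)\subseteq\Q((t)).
\]
The series $C(t)$ counts Dyck paths, or equivalently planar rooted trees by their
number of edges. The field $\F$ has degree two over $\Q(t)$.

\begin{thmab}\label{A}
If $M$ is a finitely generated $\PT^{op}$-module, then
\[
H_M(t)=\sum_{T}\dim M(T)\,t^{|E_T|}
\]
belongs to $\F$, where $T$ runs over the isomorphism classes of planar rooted
trees. In particular, $H_M(t)$ is algebraic.
\end{thmab}

A module over $\cT^{op}$ or $\RT^{op}$ can be evaluated on a planar rooted tree by
forgetting structure. The same sum, still taken over planar rooted trees, is then
called its \emph{Hilbert--Dyck series} $HD_M(t)$.

\begin{thmab}\label{B}
If $M$ is a finitely generated $\cT^{op}$-module or $\RT^{op}$-module, then
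$HD_M(t)$ belongs to $\F$. In particular, it is algebraic.
\end{thmab}

The algebraicity statements are the two main theorems of \cite{Ramos}. The idea of
our proof is as follows. A contraction is a Dyck path in which the surviving edges
are marked. By linear algebra, $H_M$ is a signed sum of generating functions of sets
of marked paths that are closed under erasing edges. Cut each path of such a set $D$
at its first return to the ground. Unless $D$ is empty or consists of all unmarked
paths, this gives a \emph{linear} equation for the generating function of $D$, with
coefficients coming from smaller closed sets. Induction finishes the proof.

\subsection{Earlier work}

The proof in \cite{Ramos} builds an unambiguous push-down automaton for the
morphisms out of each tree, and further automata for the order ideals of such
morphisms. It combines these with Barter's theorem that $\PT^{op}$ is Gr\"obner,
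which rests on a relative form of Kruskal's theorem, and with the lingual categories
of \cite{SS}, which rest on the Chomsky--Sch\"utzenberger theorem. The recent
extension to edge-labeled trees in \cite{MRT} adapts the same argument, and we know
of no other proof. We use none of these results. The only outside theorem we need is
the infinite Ramsey theorem.

The individual techniques below have well-known sources.
Proposition~\ref{standard} is the usual standard monomial argument, as in
\cite{SS,Barter}. Morphisms are encoded by decorated paths or trees in
\cite{Barter,PR-genus,Ramos}. Lemma~\ref{wqo} is a case of the theorems of Higman
\cite{Higman} and Kruskal \cite{Kruskal}, and we prove it by the method of
Nash-Williams \cite{NW}. The combination of a minimal counterexample with
inclusion--exclusion in Proposition~\ref{count} comes from the work of Albert and
Atkinson on permutation classes \cite{AA}; see also \cite{AAV,OP}. Indeed, they
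prove that proper subclasses of the $132$-avoiding permutations have rational
generating functions, and by the dictionary in \cite{AB} this gives the unmarked
case of that proposition.

What we add is a way to make this induction apply to modules. We allow marked edges
to be erased as well as unmarked ones. One poset, with one binary decomposition,
then serves for all generating trees at once, and the shape of the generating tree
plays no part in the count.

\section{Background}

\subsection{Categories of trees}

\begin{definition}
A \textbf{tree} is a finite, nonempty, connected graph without cycles. A
\textbf{contraction} $\varphi:T\to T'$ collapses some edges of $T$ and identifies
the quotient with $T'$. The other edges \textbf{survive}, and they correspond
bijectively to the edges of $T'$. A contraction of rooted trees is \textbf{rooted}
if it preserves the root.

A \textbf{planar tree} is a rooted tree in which the edges leading away from the
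root at each vertex are totally ordered. Depth-first search then orders all of its
vertices. A rooted contraction $\varphi:T\to T'$ of planar trees is \textbf{planar}
if the map sending a vertex $v$ of $T'$ to the vertex of $\varphi^{-1}(v)$ nearest
the root is increasing. These three kinds of contraction are the morphisms of $\cT$,
$\RT$ and $\PT$.
\end{definition}

\begin{definition}
Let $\mathcal C$ be one of these categories. A \textbf{$\mathcal C^{op}$-module} is
a contravariant functor $M$ from $\mathcal C$ to finite dimensional vector spaces
over $\Q$. We write $\varphi^*$ for $M(\varphi)$. Elements $m_i\in M(T_i)$
\textbf{generate} $M$ if each $M(T)$ is spanned by the vectors $\varphi^*m_i$, for
all $i$ and all morphisms $\varphi:T\to T_i$. The module is \textbf{finitely
generated} if finitely many elements generate it.
\end{definition}

Any other field of coefficients would do equally well in what follows.

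A \textbf{Dyck path} is a balanced word in an opening bracket $u$ and a closing
bracket $d$. Walking around a planar tree, and recording $u$ or $d$ for each step
away from or toward the root, gives the standard bijection between planar trees and
Dyck paths. Planar trees have no nontrivial automorphisms, so we identify each one
with its path. The edges become the matched pairs of brackets, which we call
\textbf{pairs}. We order $E_T$ by the positions of the opening brackets. This is the
depth-first order of the endpoints farther from the root.

For $K\subseteq E_T$, let $T_K$ be the planar tree whose path is obtained by erasing
all pairs outside $K$. Its ordered edge set is $K$.

\begin{lemma}\label{dictionary}
Collapsing the edges outside $K$ is a planar contraction $\pi_{T,K}:T\to T_K$, and
every planar contraction out of $T$ has this form. If $K\subseteq L\subseteq E_T$,
then $\pi_{T,K}=\pi_{T_L,K}\circ\pi_{T,L}$.
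\end{lemma}

\begin{proof}
A rooted tree is determined by the relation ``$e$ lies between the root and $f$'' on
its edges. In the path, this says that the pair $e$ encloses the pair $f$. Both
collapsing and erasing leave this relation unchanged on $K$, so $T_K$ is the
quotient as a rooted tree.

In the fibers of a rooted contraction, the vertices nearest the root are the root
itself and the far endpoints of the surviving edges. So a rooted contraction is
planar exactly when it preserves the order of the surviving edges. Hence $\pi_{T,K}$
is planar. Any planar contraction with surviving set $K$ differs from $\pi_{T,K}$ by
an isomorphism of rooted trees that preserves the order of the edges, that is, by an
isomorphism of planar trees. The last claim follows because both sides have
surviving set $K$.
\end{proof}

\subsection{Marked paths and closed sets}

\begin{definition}
A \textbf{marked path} is a Dyck path in which some of the pairs are marked.
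Equivalently, it is a planar tree $T$ together with a subset $K\subseteq E_T$. Let
$W$ be the set of marked paths, including the empty one, and let $|w|$ be the number
of pairs in $w$. We write $x\le w$ if $x$ is obtained from $w$ by erasing pairs,
marked or not. We order $W\times W$ coordinatewise.

A subset of $W$ or $W\times W$ is \textbf{closed} if it contains everything below
each of its members. A \textbf{rectangle} is a product of two closed subsets of $W$.
For $X\subseteq W$ and $R\subseteq W\times W$, put
\[
H_X=\sum_{w\in X}t^{|w|},\qquad H_R=\sum_{(x,y)\in R}t^{|x|+|y|}.
\]
\end{definition}

For $x,y\in W$, let $\langle x,y\rangle_c$ be the path $u\,x\,d\,y$, where the new
pair is unmarked if $c=0$ and marked if $c=1$. Two properties are immediate.
\begin{itemize}
\item[(P1)] Each nonempty $w\in W$ equals $\langle x,y\rangle_c$ for unique $x,y,c$.
Moreover, $x<w$ and $y<w$.
\item[(P2)] If $(x,y)\le(x',y')$, then
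$\langle x,y\rangle_c\le\langle x',y'\rangle_c$.
\end{itemize}

An infinite sequence $w_1,w_2,\ldots$ in a poset is \textbf{bad} if
$w_i\not\le w_j$ whenever $i<j$. We recall Ramsey's theorem \cite{Ramsey}: if the
two-element subsets of an infinite set are colored with two colors, then there is an
infinite subset whose two-element subsets all have the same color.

\begin{lemma}\label{wqo}
Neither $W$ nor $W\times W$ contains a bad sequence.
\end{lemma}

\begin{proof}
If $(x_n,y_n)$ is a bad sequence in $W\times W$, then $(x_n)$ or $(y_n)$ has a bad
subsequence. To see this, color each $i<j$ according to whether $x_i\le x_j$, and
apply Ramsey's theorem. It therefore suffices to treat $W$.

Suppose that $W$ has a bad sequence. Choose $w_1,w_2,\ldots$ in turn, with each
$w_n$ as short as possible subject to $w_1,\ldots,w_n$ being the start of a bad
sequence. Then $(w_n)$ is bad, so no $w_n$ is empty. Write
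$w_n=\langle x_n,y_n\rangle_{c_n}$. Along an infinite set of indices on which $c_n$
is constant, $(x_n,y_n)$ is bad by (P2). By the first paragraph and (P1), there are
indices $n_1<n_2<\cdots$ and a bad sequence $z_1,z_2,\ldots$ with $z_j<w_{n_j}$. Now
\[
w_1,\ldots,w_{n_1-1},z_1,z_2,\ldots
\]
is bad, since $w_i\le z_j$ with $i<n_1$ would give $w_i\le w_{n_j}$. This
contradicts the choice of $w_{n_1}$.
\end{proof}

\begin{corollary}\label{finite}
\begin{itemize}
\item[(a)] Every nonempty family of closed subsets of $W$ has a minimal member.
\item[(b)] Every closed set $R\subseteq W\times W$ is a finite union of rectangles.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Otherwise there are closed sets $D_1\supsetneq D_2\supsetneq\cdots$, and
choosing $w_n\in D_n\setminus D_{n+1}$ gives a bad sequence.

(b) The minimal elements of the complement of $R$ are pairwise incomparable, so
there are finitely many, say $(x_1,y_1),\ldots,(x_r,y_r)$. Then $(x,y)\in R$ if and
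only if, for each $i$, we have $x\not\ge x_i$ or $y\not\ge y_i$. That is,
\[
R=\bigcup_{I\subseteq\{1,\ldots,r\}}
\{x: x\not\ge x_i\text{ for all }i\in I\}\times
\{y: y\not\ge y_i\text{ for all }i\notin I\}.\qedhere
\]
\end{proof}

\section{The proof of the main theorem}

We first count closed sets, and then express Hilbert series in terms of them. Call a
subset of $W$ \textbf{bounded} if there is an upper bound on the number of marked
pairs in its members.

\begin{proposition}\label{count}
If $D\subseteq W$ is closed and bounded, then $H_D\in\F$.
\end{proposition}

\begin{proof}
Suppose not, and let $D$ be a minimal counterexample, which exists by
Corollary~\ref{finite}(a). Then $D$ is nonempty, so it contains the empty path. For
$c\in\{0,1\}$, set
\[
R_c=\{(x,y):\langle x,y\rangle_c\in D\}.
\]
By (P2) the set $R_c$ is closed. By (P1) it is contained in $D\times D$, and
\begin{equation}\label{firstreturn}
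H_D=1+t\,(H_{R_0}+H_{R_1}).
\end{equation}

\medskip\noindent\textbf{Case 1: $R_c=D\times D$ for some $c$.}
Choose $x\in D$ with the largest possible number $j$ of marked pairs. The path
$\langle x,x\rangle_c$ lies in $D$ and has $2j+c$ marked pairs, so $j=c=0$. Thus $D$
contains only unmarked paths. Since $R_0=D\times D$, it contains all of them, by
induction on length. Hence $H_D=C(t)\in\F$, a contradiction.

\medskip\noindent\textbf{Case 2: $R_c\neq D\times D$ for both values of $c$.}
By Corollary~\ref{finite}(b), $R_c$ is a finite union of rectangles. Intersections
of rectangles are rectangles, so inclusion--exclusion writes $H_{R_c}$ as a finite
sum of terms $\pm H_AH_B$, with $A\times B$ a nonempty rectangle contained in $R_c$.
In each term, $A$ and $B$ are closed subsets of $D$, and at most one of them equals
$D$. By minimality, proper closed subsets of $D$ have generating functions in $\F$.
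So \eqref{firstreturn} takes the form
\[
H_D=1+t\,(\alpha H_D+\beta),\qquad \alpha,\beta\in\F\cap\Z[[t]].
\]
The series $1-t\alpha$ has constant term $1$, so it is nonzero. Therefore
$H_D=(1+t\beta)/(1-t\alpha)\in\F$, again a contradiction.
\end{proof}

\begin{example}
Let $U$ be the set of unmarked paths, and $D$ the set of paths with at most one
marked pair. Then $R_0=(U\times D)\cup(D\times U)$ and $R_1=U\times U$. Equation
\eqref{firstreturn} becomes $H_D=1+t\,(2CH_D-C^2+C^2)$, and so
$H_D=1/\sqrt{1-4t}$.
\end{example}

\begin{proposition}\label{standard}
Let $M$ be a $\PT^{op}$-module generated by one element $m\in M(T_0)$. Then
$H_M=H_D-H_B$ for some closed and bounded sets $D,B\subseteq W$.
\end{proposition}

\begin{proof}
Let $k=|E_{T_0}|$. For each marked path $(T,K)$ with $T_K=T_0$, put
\[
m_{T,K}=\pi_{T,K}^*\,m\in M(T).
\]
For fixed $T$, these vectors span $M(T)$ by Lemma~\ref{dictionary}. Order the
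$k$-element subsets of $E_T$ lexicographically, as increasing lists. Call $(T,K)$
\textbf{standard} if $T_K=T_0$ and $m_{T,K}$ is not a linear combination of vectors
$m_{T,J}$ with $J$ earlier than $K$. The standard vectors form a basis of $M(T)$.
Hence $H_M=H_S$, where $S\subseteq W$ is the set of standard paths.

We claim that erasing unmarked pairs from a standard path leaves it standard. Let
$(T,K)$ be standard and $K\subseteq L\subseteq E_T$. If $(T_L,K)$ were not standard,
there would be a relation
\[
m_{T_L,K}=\sum_J a_J\,m_{T_L,J}
\]
over sets $J\subseteq L$ earlier than $K$. Applying $\pi_{T,L}^*$ gives
$m_{T,K}=\sum_J a_J\,m_{T,J}$, by Lemma~\ref{dictionary}. The set $L$ has the same
order in $T$ as in $T_L$, so each $J$ is still earlier than $K$. This contradiction
proves the claim.

Let $B$ be the set of all paths with fewer than $k$ marked pairs. It is closed, and
disjoint from $S$. Erasing a pair from a member of $S$ gives a member of $S$ if the
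pair is unmarked, and a member of $B$ if it is marked. So $D=S\cup B$ is closed as
well. Both sets are bounded, and $H_S=H_D-H_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $m_1,\ldots,m_s$ generate $M$. Let $M_i$ be the submodule generated by
$m_1,\ldots,m_i$, with $M_0=0$. Then $H_M=\sum_i H_{M_i/M_{i-1}}$, and each
$M_i/M_{i-1}$ is generated by one element. Now apply Propositions~\ref{standard}
and~\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Theorem~\ref{A}, it is enough to show that $M$ is finitely generated as a
$\PT^{op}$-module. Let $m_i\in M(T_i)$ be finitely many generators over $\cT^{op}$
(or $\RT^{op}$). If $T$ is planar, then a (rooted) contraction $\varphi:T\to T_i$
with surviving set $K$ factors as $\sigma\circ\pi_{T,K}$, where
$\sigma:T_K\to T_i$ is an isomorphism of (rooted) trees. Thus
$\varphi^*m_i=\pi_{T,K}^*(\sigma^*m_i)$. There are only finitely many such
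isomorphisms $\sigma$ from planar trees to the $T_i$, and the elements
$\sigma^*m_i$ generate $M$ over $\PT^{op}$.
\end{proof}

\section{Applications of the main theorem}

We close with two consequences. The first concerns subtrees. For $k\ge1$, let
$N_k(T)$ be the number of subtrees of $T$ with exactly $k$ edges. Since
$N_2(T)=\sum_v\binom{\deg v}{2}$, the case $k=2$ below recovers the theorem of
\cite{Ramos} on the star-norm.

\begin{theorem}
For each $k\geq 1$, the series $\sum_T N_k(T)\,t^{|E_T|}$, summed over planar trees,
belongs to $\F$.
\end{theorem}

\begin{proof}
Let $P(T)$ have as a basis the $k$-element subsets of $E_T$. A contraction $T\to T'$
embeds $E_{T'}$ in $E_T$. This makes $P$ a $\cT^{op}$-module, generated by its
values on the finitely many trees with $k$ edges. A connected set of edges stays
connected when other edges are collapsed, so the disconnected subsets span a
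submodule. The quotient is finitely generated and has dimension $N_k(T)$ at $T$.
Apply Theorem~\ref{B}.
\end{proof}

Ramos \cite{Ramos} asks how the growth of the coefficients of $H_M$ compares with
that of the Catalan numbers. Knowing the field $\F$ determines the exponential rate
whenever $H_M$ is not rational.

\begin{theorem}
If $M$ is a finitely generated $\PT^{op}$-module, then $H_M$ is rational or has
radius of convergence exactly $1/4$.
\end{theorem}

\begin{proof}
There are at most $4^n$ planar trees with $n$ edges. Each has at most $\binom nk$
planar contractions onto a given planar tree with $k$ edges. So the $n$-th
coefficient of $H_M$ is at most $4^n$ times a polynomial in $n$, and the radius is
at least $1/4$.

Write $H_M=a+b\sqrt{1-4t}$ with $a,b\in\Q(t)$. If $b\ne0$ and the radius exceeds
$1/4$, then $(H_M-a)/b$ is meromorphic on a disc containing $t=1/4$, and its square
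is $1-4t$. This is impossible, since $1-4t$ has a simple zero there.
\end{proof}

\end{document}
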